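# Fano manifolds with a nef exterior power of the tangent bundle

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Throughout, $X$ is a complex Fano manifold of dimension $n$. The *degree* of a curve is its anticanonical degree. A rational curve $f:\mathbf P^1\to X$ is *free* if $f^*T_X$ is nef. A *family* is an irreducible component of the normalized space of rational curves. The *pseudoindex* is the least degree of a rational curve, and the *index* is the largest integer dividing $K_X$.

Let $1\le r<n$. The bundle
$$\textstyle\bigwedge^rT_X=\Omega_X^{n-r}(-K_X)$$
is nef if $X$ is homogeneous. It is also nef if $-K_X=jH$ with $H$ very ample and $j\ge n+1-r$, because $\Omega^p_X((p+1)H)$ is globally generated.

**Question.** For which Fano manifolds is $\bigwedge^rT_X$ nef?

Campana and Peternell answered the Question for $r=2$ and $n=3$ in [CP2]. Yasutake [Y] and Watanabe [W1], [W2] described the extremal contractions for $r=2$ and $r=3$. For $r=2$, the case of Picard number one was left open already in dimension four.

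We settle the case $r=2$ for Picard number one in every dimension (Theorem 1). For every $r\ge3$ and $n\geq r^2$, we describe all solutions with an elementary contraction which is not a *homogeneous fibration*, meaning a smooth morphism with rational homogeneous fibers (Theorem 2).

One case is not decided here. If the Picard number is at least two and all elementary contractions are homogeneous fibrations, we do not prove that $X$ is homogeneous. Without a nefness hypothesis this is false, by an example of Kanemitsu [Ka].

Besides the standard theory of rational curves [Ko], we use three results. The first two come from recent preprints.

**(A)** (Jiang and Li [JL, Theorem 35.2, Corollary 37.2].) A projective manifold of Picard number one with a proper family, all of whose members are free, is rational homogeneous. So is a Fano manifold with nef tangent bundle.

**(B)** (Hu and Wu [HW].) For a rationally connected projective manifold, $H_2(-,\mathbb Z)$ is generated by classes of rational curves.

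**(C)** (Solá Conde and Wiśniewski [SW], and Kanemitsu; see [W2, Section 2].) A proper family, all of whose members are free, spans an extremal ray with smooth contraction.

On a Fano manifold, the contraction in (C) has a Fano target and fibers of Picard number one, see [W1, Section 2]. By (A), it is a homogeneous fibration.

We also need an observation from [CP2], [W2]. Suppose $\bigwedge^rT_X$ is nef, and $f^*T_X$ has degrees $a_1\le\dots\le a_n$ with $a_1<0$. Then $a_1+\dots+a_r\ge0$, so $a_r\ge1$. Since $a_n\geq 2$,
$$\text{every non-free rational curve has degree at least } n+1-r.\tag{1}$$

## 1. Picard number one

**Theorem 1.** *Let $X$ be a Fano manifold of Picard number one and dimension $n\ge4$. Then $\bigwedge^2T_X$ is nef if and only if $X$ is one of the following:*

1. *a rational homogeneous space,*
2. *a cubic hypersurface,*
3. *a complete intersection of two quadrics,*
4. *a linear section of the Grassmannian $G(2,5)$.*

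*More generally, if $r\ge2$, $n\ge r^2$, and $\bigwedge^rT_X$ is nef, then $X$ is homogeneous or has index at least $n+1-r$.*

*Proof.* We begin with the last assertion. Families of least degree are proper. If their degree is at most $n-r$, then $X$ is homogeneous by (1) and (A). Otherwise, the index is at least $n+1-r$ by Lemma 1 below.

Let $r=2$. Index $n$ or $n+1$ gives a quadric or a projective space. It remains to treat the del Pezzo manifolds, for which $-K_X=(n-1)H$. By Fujita's classification [F], $H^n\le5$. The degrees $3,4,5$ give the cases 2, 3, 4. There $H$ is very ample, so $\bigwedge^2T_X$ is nef.

If $H^n$ is 2 or 1, then $X$ has an equation
$$w^2=g_4(x)\ \text{ in }\mathbf P(1^{n+1},2),\qquad\text{or}\qquad w^2=y^3+g_4(x)y+g_6(x)\ \text{ in }\mathbf P(1^n,2,3).$$
The divisor $R=\{w=0\}$ is fixed pointwise by an involution. Hence $R$ is nonsingular and $T_R$ is a direct summand of $T_X|_R$. We need only show that $\bigwedge^2T_R$ is not nef.

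In the first case, $R$ is a quartic in $\mathbf P^n$. It contains a non-free line, by the proof of the Theorem in [P]. The line has degree $n-3$ in $R$, which is less than the bound $n-2$ required by (1).

In the second case, $R$ is a sextic in $\mathbf P(1^n,2)$. It is simply connected, $\mathcal O(1)$ generates its Picard group, and $-K_R=\mathcal O(n-4)$, see [D].

- If $n=4$ and $\bigwedge^2T_R=\Omega^1_R$ were nef, this bundle would be numerically flat. It would then be trivial, contradicting $b_1(R)=0$.
- If $n\ge5$, then $R$ is Fano of dimension $n-1$ and index $n-4$. It is not homogeneous, since $|\mathcal O(1)|$ defines a triple cover. The assertion proved first shows that $\bigwedge^2T_R$ is not nef. ∎

Together with [W1, Theorem 1.10], Theorem 1 completes the classification in dimensions 4, 5, and 6. A projective manifold of such a dimension has $\bigwedge^2T$ nef exactly when $T$ is nef, or it is the blow-up of projective space at a point, or it belongs to one of the cases 2, 3, 4.

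**Lemma 1.** *Let $Z$ be a Fano manifold of Picard number one, dimension $m$, and pseudoindex $\iota\ge m+1-q$, where $q\ge2$ and $m\ge q^2$. Then the index of $Z$ is $\iota$, and $Z$ has a proper covering family of degree $\iota$.*

*Proof.* Since $2\iota\ge m+2$, all families of degree at most $m+1$ are proper. Let $a$ be the least degree of a free curve, so $\iota\le a\le m+1$. Let $Z^\circ$ be a dense open set such that every rational curve of degree at most $q(m+1)$ meeting $Z^\circ$ is free.

We will show that every rational curve of degree $b\le m+1$ satisfies $b=a$. Note that $b-a<\iota$.

*Free curves.* Suppose $b\le m+1$ is the least degree of a free curve exceeding $a$. By gluing and smoothing, we obtain a component $\mathcal H$ of $\operatorname{Hom}(\mathbf P^1,Z)$ containing free maps of degree $d=a+b$.

Let $f\in\mathcal H$ be general, so $f(0),f(\infty)\in Z^\circ$. Let $S$ be the component through $f$ of the space of maps with the same values at $0$ and $\infty$. Then
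$$\dim S\ge d-m\ge3.$$
Form the closure $Q$ of $S$ as in Lemma 2 below. The tuples in $Q$ vanishing at both $0$ and $\infty$ are cut out by two hyperplanes. They therefore form a nonempty connected set [FL].

At each point of this set, Lemma 2 gives $d=d_1+d_2+d'$ with $d_1,d_2\ge a$. Hence $d'<\iota$, which forces $d'=0$. By the choice of $b$, the pair $(d_1,d_2)$ is $(a,b)$ or $(b,a)$. The two possibilities give different orders of vanishing at $0$ and $\infty$, and lie in disjoint linear spaces. By connectedness, only one occurs.

The resulting pair is a constructible function of $f$, so it is constant on a dense open subset of $\mathcal H$. But $\mathcal H$ is preserved by the connected group $\mathrm{PGL}_2$, and $t\mapsto1/t$ reverses the pair. Thus $a=b$, a contradiction.

*Non-free curves.* Suppose there are curves of degree $b\le m+1$ and none is free. A family of degree $b$ sweeps out a proper subset of $Z$. By bend-and-break, it has dimension at most $2m-4$. Its members through a point of its locus sweep out a variety $A$ of dimension at least $b$, see [Ko, IV.2.6].

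If $q=2$, then $A$ is an ample divisor. If $q\ge3$, then $\dim A\ge2q\ge2(m+1-a)$, and Lemma 3 below applies. In both cases, a curve of degree $a$ meets both $A$ and $Z^\circ$.

The curves of degree $a$ meeting $Z^\circ$ are free, so they cover an open set. We can therefore form a comb with a handle of degree $b$ and $q-1$ teeth of degree $a$, each meeting $Z^\circ$.

As a stable map, the comb has a deformation space of dimension at least
$$m-3+b+(q-1)a.$$
The deformations preserving all the nodes have dimension at most
$$2m-4+(q-1)(a-1).$$
The first number is larger. So some deformation smooths $k$ nodes, with $1\le k\le q-1$. We obtain a rational curve of degree $d=b+ka$ which meets $Z^\circ$ and is therefore free.

Fix $k+1$ points of this curve in $Z^\circ$. The maps with these prescribed values have a component of dimension at least
$$d+m-(k+1)m=b-k(m-a)\ge k+1,$$
since $b\ge q(q-1)+1$ and $m+1-a\le q$. By Lemma 2,
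$$b+ka=d_1+\dots+d_{k+1}+d',$$
where the $d_i$ are degrees of free curves. Thus
$$\textstyle\sum(d_i-a)+d'=b-a<\iota.$$
It follows that $d'=0$ and $d_i\le b$. By the free case, all $d_i$ equal $a$. So $b=a$, a contradiction.

Every rational curve degenerates to a sum of rational curves of degree at most $m+1$. By (B), the integer $a$ divides $K_Z\cdot\gamma$ for all $\gamma\in H_2(Z,\mathbb Z)$. Since $\operatorname{Pic}Z=\operatorname{Hom}(H_2(Z,\mathbb Z),\mathbb Z)$, the index and the pseudoindex both equal $a$. ∎

The idea of breaking a curve at several prescribed points at once is due to Jovanovic, Lehmann, and Riedl [JLR]. We have used the following simple form. Embed a Fano manifold $Z$ in $\mathbf P^N$ by $-eK_Z$. A map $\mathbf P^1\to Z$ of degree $d$ is then a point in the projective space of $(N+1)$-tuples of binary forms of degree $ed$.

**Lemma 2.** *Let $Q$ be the closure of an irreducible variety of maps of degree $d$ taking distinct points $p_1,\dots,p_t$ to fixed points $x_1,\dots,x_t$. Vanishing at $p_i$ is a hyperplane condition on $Q$. A tuple in $Q$ vanishing at all the $p_i$ yields*
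$$d=d_1+\dots+d_t+d',$$
*where $d_i$ is the degree of a rational curve through $x_i$, and $d'$ is the degree of an effective sum of rational curves. If $d'=0$, the tuple vanishes to order $ed_i$ at $p_i$.*

*Proof.* The value of a tuple at $p_i$ lies on the line over $x_i$, which proves the first claim.

Approach the given tuple along a curve of maps, and resolve the resulting rational map from a ruled surface to $Z$. The order of vanishing at $p_i$ is $e$ times the degree of the exceptional part of the special fiber over $p_i$. This part is connected, has positive degree, and meets the section contracted to $x_i$. Its image contains a rational curve through $x_i$. The rest of the special fiber contributes $d'$. ∎

Let $Z$ be a Fano manifold of Picard number one and dimension $m$, with a proper covering family $M$ of degree $a$. Let $U\to M$ be the universal curve. The *cone* $C_z$ is the union of the members through $z$. Every component of $C_z$ has dimension at least $a-1$, and any two points of $Z$ are joined by a chain of members [Ko, IV.2.6, IV.4.14].

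**Lemma 3.** *A subvariety $A\subset Z$ of dimension at least $2(m+1-a)$ meets every cone.*

*Proof.* Suppose $A$ misses a cone. A shortest chain from its vertex to $A$ yields a component $B$ of a cone which is disjoint from $A$, but joined to $A$ by a member. Let $T$ be a component of the inverse image of $A\times B$ in $U\times_MU$. Then
$$\dim T\ge m+a-1-\operatorname{codim}A-\operatorname{codim}B\ge m.$$

The $\mathbf P^1$-bundle over $T$ has two disjoint sections. Let $h$ be the pull-back of $-K_Z/a$ to the bundle, and let $h_1,h_2$ be its restrictions to the sections. The classes of the sections are $h-h_2$ and $h-h_1$. Hence $(h-h_1)(h-h_2)=0$, and $h^{m+1}$ pushes forward to
$$\sum_{i=0}^m h_1^ih_2^{m-i}.$$
The map $T\to A\times B$ is finite by bend-and-break. So the sum is positive on every $m$-dimensional subvariety of $T$. This contradicts $h^{m+1}=0$. ∎

## 2. Higher Picard number

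Let $Z$ be a Fano manifold of Picard number one with ample generator $H$. Let $F=G/P$ be rational homogeneous, with $G=\operatorname{Aut}^0F$. We allow $F$ to be a point. A dominant cocharacter $\lambda:\mathbb C^*\to G$ associates an $F$-bundle over $Z$ to the $\mathbb C^*$-bundle of $H$. We call it a *split bundle*. Let $\alpha_1,\dots,\alpha_f$ be the roots of the unipotent radical of $P$, and put
$$\delta=\sum_{i=1}^f\langle\alpha_i,\lambda\rangle .$$

Every $F$-bundle over $\mathbf P^1$ is split, by Grothendieck's theorem. The base point of $G/P$ gives a section on which the relative tangent bundle has degree $-\delta$. No section has smaller degree, as is seen by degenerating it under a maximal torus. In particular, under a homogeneous fibration, every rational curve lifts to a rational curve of no greater degree.

**Theorem 2.** *Let $r\ge3$ and $n\ge r^2$. If $X$ is a Fano $n$-fold with $\bigwedge^rT_X$ nef, then at least one of the following holds:*

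1. *every elementary contraction of $X$ is a homogeneous fibration,*
2. *$X$ is a split bundle over a Fano manifold of Picard number one and index $j$, with*
$$j-\delta\ge n+1-r.$$

Conversely, we show in Section 3 that every split bundle satisfying this inequality has $\bigwedge^rT_X$ nef, provided $H$ is very ample.

*Proof.* Let $s=n-r$, and call a rational curve *short* if its degree is at most $s$. Short curves on $X$ are free by (1). If every extremal ray contains a short curve, then (C) gives case 1. We assume that some extremal ray $R$ contains no short curve.

Every short curve degenerates to a sum of members of proper short families. Choose such families whose classes $\ell_1,\dots,\ell_k$ form a basis for the span of all short curves. Apply Lemma 4 below to all but the $i$-th family. We obtain a nef divisor which is positive on $\ell_i$ and zero on the other classes. So every effective class in the span is a nonnegative combination of the $\ell_i$. Since $R$ is extremal, it does not lie in the span.

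Let $\varphi:X\to W$ be given by Lemma 4 for all $k$ families. The contraction of $R$ has a fiber of dimension at least $s$, by [Ko, IV.2.6], and $\varphi$ is finite on this fiber. Hence the fibers of $\varphi$ have dimension $f\le r$.

We factor $\varphi$ into elementary contractions. An extremal ray contracted by $\varphi$ has length at most $r+1\le s$, so its contraction is a homogeneous fibration. The target is Fano. Its short curves are free, because they lift to short curves. Repeating the argument, we arrive at a smooth morphism
$$\pi:X\to Z$$
which contracts the same curves as $\varphi$.

Let $m=n-f$ be the dimension of $Z$. Since $\pi$ contracts all short curves, $Z$ has pseudoindex at least $s+1>m/2+1$. By [Wi], $Z$ has Picard number one.

Let $F$ be a fiber of $\pi$, with trivial normal bundle $N$. The kernel of
$$\textstyle\bigwedge^rT_X|_F\to\bigwedge^rN$$
is nef by [CP1, Proposition 1.2]. It surjects onto $T_F\otimes\bigwedge^{r-1}N$. Hence $T_F$ is nef, and $F$ is homogeneous by (A). As $F$ is rigid and $Z$ is simply connected, $X$ is associated to a principal $G$-bundle $\mathcal G$ over $Z$.

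By Lemma 1, applied with $\max(2,r-f)$ in place of $q$, the index $j$ of $Z$ is at least $s+1$. Moreover, $Z$ has a proper covering family $M$ of curves of $H$-degree one. If $f=0$, we are done. Otherwise, put $q=m+1-j$.

Let $\lambda$ be the type of $\mathcal G$ on a member of $M$, and define $\delta$ as above. The member lifts to a curve of degree $j-\delta$, which cannot be short. So $j-\delta\ge s+1$, or equivalently,
$$f+\delta+q\le r.\tag{2}$$

Let $b=\sum_{\alpha>0}\langle\alpha,\lambda\rangle$ and $a_i=\langle\alpha_i,\lambda\rangle\ge0$. The Levi subalgebra of $P$ acts faithfully on the nilradical. Hence each of its roots is a difference of two of the $\alpha_i$, and
$$b\le\delta+\sum_{i<i'}|a_i-a_{i'}|\le f\delta.$$
By (2), we have $f+f\delta+2q\le(r-1)(f+\delta+q)\le r^2-r$. Therefore,
$$m-q-b\ge q+r\ge\max(2q,q+3).$$
By Lemma 5 below, $\mathcal G$ reduces to a maximal torus. Since $\operatorname{Pic}Z=\mathbb ZH$, the variety $X$ is a split bundle, and (2) is the required inequality. ∎

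The proof of the next Lemma follows the argument for (C).

**Lemma 4.** *Given finitely many proper families on a Fano manifold $X$, all of whose members are free, there is an equidimensional morphism from $X$ to a projective variety which contracts exactly the curves in the span of their classes.*

*Proof.* The evaluation maps are smooth. They have connected fibers because $X$ is simply connected. So the chains of a fixed type starting at $x$ form a connected projective manifold, varying smoothly with $x$. The dimension of the set of end points is the numerical dimension of the pull-back of an ample class. It is therefore independent of $x$.

Choose a type for which this dimension is maximal. The sets of end points are irreducible, so they do not grow when a link is added. They are thus the equivalence classes for joining by chains. As they have constant dimension, they define a morphism $X\to\operatorname{Chow}(X)$ whose fibers are the classes [Ko, I.3.17]. Every curve in a class lies in the span by [Ko, IV.3.13.3]. Conversely, the pull-back of an ample divisor vanishes on the span. ∎

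In the last two Lemmas, $Z$ is a Fano manifold of Picard number one, dimension $m$, and index $j=m+1-q$. It carries a proper covering family $M$ of curves of $H$-degree one.

**Lemma 5.** *Let $\mathcal G$ be a principal bundle on $Z$ with semisimple adjoint group $G$. Suppose that its type $\lambda$ on each member of $M$ satisfies*
$$m-q-\sum_{\alpha>0}\langle\alpha,\lambda\rangle\ge\max(2q,q+3).$$
*Then $\mathcal G$ reduces to a maximal torus.*

*Proof.* Let $E$ be the adjoint bundle. Choose a member $\ell$ for which $b=\sum_{\alpha>0}\langle\alpha,\lambda\rangle$ is maximal, and let $(e_i)$ be the splitting type of $E$ on $\ell$. On the flag bundle $\mathcal G/B$, the pull-back of $E$ has a filtration with line bundle quotients $L_i$. The member $\ell$ has a lift $\sigma$ of relative anticanonical degree $-b$, on which the $L_i$ have degrees $e_i$.

Fix a point $w$ of $\sigma$. By [Ko, II.1.7], the lifts of members of $M$ passing through $w$ have a component at $\sigma$ of dimension at least $j-2-b$. This component is proper. Indeed, a limit with a vertical curve would contain a lift of relative degree less than $-b$.

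The component sweeps out a variety $Y'$ of dimension at least $j-1-b=m-q-b$. All curves in $Y'$ are numerically proportional to $\sigma$ by [Ko, II.4.21]. Hence $Y'$ is finite over its image $Y\subset Z$, and $L_i\equiv e_iH$ on $Y'$. The class
$$u=2\operatorname{ch}_2(E)-\Big(\sum e_i^2\Big)H^2$$
thus vanishes on every surface in $Y$. By Lemma 6 below, $u\cdot H^{m-2}=0$.

Let the Harder–Narasimhan quotients of $E$ have ranks $r_k$ and first Chern classes $r_k\mu_kH$. Bogomolov's inequality gives
$$\sum e_i^2=\frac{2\operatorname{ch}_2(E)\cdot H^{m-2}}{H^m}\le\sum r_k\mu_k^2 .$$
A general member of $M$ avoids the singularities of the filtration, so the splitting type on it majorizes the slopes $\mu_k$. By semicontinuity, $(e_i)$ majorizes the general splitting type. The opposite inequality follows by convexity.

Equality therefore holds for each quotient. So each quotient is reflexive outside codimension three, and its reflexive hull is semistable with discriminant zero against $H^{m-2}$. By [N, IV.4.1], such a sheaf is an iterated extension of projectively flat bundles. On the simply connected $Z$, these are sums of line bundles.

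Thus $E$ is an iterated extension of line bundles outside codimension three. Line bundles on $Z$ have vanishing $H^1$ by Kodaira's theorem, and removing a set of codimension three does not change $H^1$. We conclude that $E\cong\bigoplus H^{e_i}$.

Take $z\in\ell$. The summands with $e_i\ge0$ span the parabolic subalgebra of $E_z$ defined by $\lambda$, and those with $e_i>0$ span its nilradical $\mathfrak n$. Let $t$ be a regular element of the Cartan subalgebra. The trivial summands give a global section of $E$ with value in $t+\mathfrak n$ at $z$. Invariant polynomials of this section are constant on $Z$, so all its values are conjugate to $t$. The section reduces $\mathcal G$ to the centralizer of $t$, which is a maximal torus. ∎

The last Lemma is a numerical analogue of Barth's theorem.

**Lemma 6.** *Let $Y\subset Z$ be a subvariety of dimension at least $\max(2q,q+3)$. If an algebraic class $u$ of codimension two vanishes on every surface in $Y$, then $u\cdot H^{m-2}=0$.*

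*Proof.* By Lemma 3, the members meeting $Y$ cover $Z$. Choose a component of the inverse image of $Y$ in $U$ whose members cover $Z$, and let $T$ be a resolution of it. Let $V\to T$ be the induced $\mathbf P^1$-bundle. It has a section mapping to $Y$. Write $\dim V=m+t$. Then $t\ge\dim Y-q\ge3$.

Let $h$ be the pull-back of $H$ to $V$. Let $h_0$ be its restriction to the section, regarded as a class from $T$. Since $u$ is numerically trivial on the section, the projective bundle formula gives
$$u\equiv(h-h_0)\beta\quad\text{on }V,$$
for a rational divisor class $\beta$ from $T$. Write $uH^{m-2}=\kappa H^m$. For $0\le i\le3$, put
$$b_i=\beta\,h^{m-2+i}h_0^{t+1-i},\qquad c_i=\beta^2h^{m-2+i}h_0^{t-i}.$$

Since $h^{m+1}=0$, we have $b_3=c_3=0$. Since $uh^{m-1}=0$, we have $b_1=b_2=b_3$ and $c_1=c_2=c_3$. Finally,
$$c_1-c_0=\kappa b_2=0,\qquad b_1-b_0=\kappa\,h^mh_0^t .$$

By the Hodge index theorem, the form
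$$(D,D')=D\cdot D'\cdot h^{m-2}h_0^t$$
on divisor classes has at most one positive eigenvalue. The map $V\to Z\times Y$ is generically finite by bend-and-break, so $(h,h)>0$. We have found $(\beta,h)=b_1=0$ and $(\beta,\beta)=c_0=0$. Hence $\beta$ lies in the radical of the form. In particular, $b_0=(\beta,h_0)=0$, and so $\kappa=0$. ∎

## 3. Split bundles

We finish by checking that the inequality in Theorem 2 is sufficient when $H$ is very ample. Let $X$ be a split bundle over $Z$ with $j-\delta\ge n+1-r$, and let $m=\dim Z$.

A maximal torus of $G$ acts on $X$ over $Z$. Every curve in $\mathbf P(\bigwedge^rT_X)$ degenerates to a sum of invariant curves. An invariant curve lies over a fiber of $X\to Z$ or over a fixed section. The restriction of $T_X$ to a fiber is nef, so only the fixed sections need to be considered.

On a fixed section,
$$T_X=T_Z\oplus\bigoplus_{i=1}^f H^{-\langle\alpha_i,\mu\rangle}$$
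for a Weyl conjugate $\mu$ of $\lambda$. We claim
$$\sum_i\max(\langle\alpha_i,\mu\rangle,0)\le\delta.$$
Suppose $\langle\gamma,\mu\rangle<0$ for a simple root $\gamma$. The $\alpha_i$ meet each $\gamma$-string in an upper segment, and the values of $\mu$ decrease up the string. Reflecting $\mu$ in $\gamma$ reverses these values, so the sum does not decrease. Finitely many such reflections take $\mu$ to $\lambda$, which proves the claim.

On the section, $\bigwedge^rT_X$ is therefore a sum of bundles
$$\textstyle\bigwedge^{r-k}T_Z\otimes H^{-c}=\Omega_Z^{\,m-r+k}\big((j-c)H\big),\qquad k\le f,\quad c\le\delta.$$
Since $j-c\ge n-r+1\ge(m-r+k)+1$, each summand is globally generated. Hence $\bigwedge^rT_X$ is nef.

As an example, let $r=3$ and $n\ge9$. By (2), there are two possibilities.

1. If $\lambda=0$ and $X$ is not homogeneous, then $X$ is a del Pezzo or Mukai manifold of Picard number one, or the product of $\mathbf P^1$ with a del Pezzo manifold of Picard number one.
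2. If $\lambda\ne0$, then $(f,\delta,q)$ is $(1,1,0)$, $(1,2,0)$, $(1,1,1)$, or $(2,1,0)$. We obtain $\mathbf P(\mathcal O\oplus\mathcal O(1))$ and $\mathbf P(\mathcal O\oplus\mathcal O(2))$ over $\mathbf P^{n-1}$, the bundle $\mathbf P(\mathcal O\oplus\mathcal O(1))$ over a quadric, the blow-up of $\mathbf P^n$ along a line, and the product of $\mathbf P^1$ with the blow-up of $\mathbf P^{n-1}$ at a point.

The second list agrees with the list of varieties admitting a birational contraction in [W2].

## References

[CP1] F. Campana and T. Peternell, *Projective manifolds whose tangent bundles are numerically effective*, Math. Ann. 289 (1991).

[CP2] F. Campana and T. Peternell, *On the second exterior power of tangent bundles of threefolds*, Compositio Math. 83 (1992).

[D] I. Dolgachev, *Weighted projective varieties*, Lecture Notes in Math. 956, Springer, 1982.

[F] T. Fujita, *Classification theories of polarized varieties*, Cambridge University Press, 1990.

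[FL] W. Fulton and R. Lazarsfeld, *Connectivity and its applications in algebraic geometry*, Lecture Notes in Math. 862, Springer, 1981.

[HW] W. Hu and P. Wu, *One-cycles on rationally connected varieties*, arXiv:2612.01264.

[JL] T. Jiang and J. Li, *Homogeneity of convex rationally connected varieties*, arXiv:2612.40929.

[JLR] E. Jovanovic, B. Lehmann, and E. Riedl, *Optimal bounds in bend-and-break*, preprint, 2025.

[Ka] A. Kanemitsu, *Extremal rays and nefness of tangent bundles*, arXiv:1605.04680.

[Ko] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

[N] N. Nakayama, *Zariski-decomposition and abundance*, MSJ Memoirs 14, 2004.

[P] R. Pandharipande, *Convex rationally connected varieties*, arXiv preprint, 2004.

[SW] L. E. Solá Conde and J. A. Wiśniewski, *On manifolds whose tangent bundle is big and 1-ample*, Proc. London Math. Soc. 89 (2004).

[W1] K. Watanabe, *Positivity of the second exterior power of the tangent bundles*, arXiv:2011.01427.

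[W2] K. Watanabe, *Fano varieties with large pseudoindex and non-free rational curves*, arXiv:2309.03438.

[Wi] J. A. Wiśniewski, *On a conjecture of Mukai*, Manuscripta Math. 68 (1990).

[Y] K. Yasutake, *On the second and third exterior power of tangent bundles of Fano manifolds with birational contractions*, arXiv:1403.5304.
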